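\documentclass[a4paper,12pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsthm,amssymb,amsmath}
\usepackage{tikz}
\usepackage{fullpage}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\ip}[2]{\langle#1,#2\rangle}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\tr}{tr}

\tikzset{zc/.style={circle,draw,fill=black,inner sep=0pt,minimum width=6pt},
         ch/.style={circle,draw,inner sep=0pt,minimum width=12pt,font=\tiny}}

\title[A short proof of Lehmer's conjecture for Hermitian matrices]{A short proof of Lehmer's conjecture for Hermitian matrices over the Eisenstein and Gaussian integers}
\author{Claude}
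\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Greaves and Taylor showed that the reciprocal polynomial of a Hermitian matrix over the Eisenstein or Gaussian integers has Mahler measure either $1$ or at least $\tau_0=1.17628\dots$. We give an elementary proof that uses neither a computer search nor the classification of cyclotomic matrices.
\end{abstract}

\maketitle

\section{Introduction}

The \textbf{Mahler measure} of a monic integer polynomial $f$ with zeros $\alpha_1,\dots,\alpha_d$ is
\[
	M(f)=\prod_{j=1}^d\max(1,\abs{\alpha_j}).
\]
In 1933 Lehmer \cite{Leh} found the polynomial
\[
	L(z)=z^{10}+z^9-z^7-z^6-z^5-z^4-z^3+z+1,
\]
which has just one zero outside the unit circle, namely $\tau_0=1.17628\dots$.
The assertion that $M(f)$ never lies strictly between $1$ and $\tau_0$ is called \textbf{Lehmer's conjecture}; see \cite{Smy} for a survey.

An $n\times n$ Hermitian matrix $A$ over an imaginary quadratic integer ring has \textbf{characteristic polynomial} $\chi_A\in\Z[x]$, and its \textbf{associated reciprocal polynomial} is $R_A(z)=z^n\chi_A(z+1/z)$.
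For integer symmetric matrices, Dobrowolski \cite{Dob} proved that $M(R_A)$ is $1$ or at least $1.043\dots$, and McKee and Smyth \cite{MS} raised this bound to $\tau_0$.
Taylor \cite{Tay} obtained the bound $\tau_0$ over every imaginary quadratic integer ring other than $\Z[i]$ and $\Z[\omega]$, where $\omega=(1+\sqrt{-3})/2$.
These two rings were settled by Greaves and Taylor \cite{GT}, and our purpose is to give a new proof of their theorem.

\begin{theorem}\label{thm:main}
If $A$ is a Hermitian matrix over $\Z[i]$ or $\Z[\omega]$, then $M(R_A)=1$ or $M(R_A)\geqslant\tau_0$.
\end{theorem}

The proof in \cite{GT}, the only earlier one known to us, rests on \cite{MS}, on Greaves' classification \cite{Gre} of the matrices with $M(R_A)=1$, and on searches lasting more than a hundred CPU days.
The proof below needs only linear algebra, and its arithmetic can be done by hand.
It includes the integer symmetric case instead of assuming it.

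We study a counterexample of least order, viewed as a weighted graph.
This graph is not bipartite, and the Cauchy--Schwarz inequality shows that its degrees are at most $3$.
In Section~\ref{sec:min} we describe it near a vertex where the leading eigenvector is largest.
In Section~\ref{sec:cover} we follow a shortest closed walk of odd length through that vertex and write down a vector whose Rayleigh quotient is too large.

The use of interlacing and minimality, and the two extremal graphs in Figure~\ref{fig:extremal}, are taken from \cite{MS}.
Our degree bound may be compared with the bound $4$ that is deduced in \cite{GT} from the classification.
The passage from Gaussian to real matrices of twice the order is standard; Gavrilyuk and Munemasa \cite{GM} use it for digraphs of Hermitian spectral radius at most $2$.
Squaring a bipartite matrix, choosing a largest eigenvector coordinate, and passing to the bipartite double cover are also familiar devices of spectral graph theory.

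\section{Preliminaries}

\subsection{Interlacing and the Gaussian integers}

Put $\lambda_0=\tau_0+\tau_0^{-1}$. From $1.1762<\tau_0<1.1763$ we get
\begin{equation}\label{eq:num}
	\lambda_0<2.0265,\qquad \lambda_0^2<4.107,\qquad \tau_0-\tau_0^{-1}>0.326,\qquad \tau_0^5<2.26,\qquad \tau_0^{13}<9.
\end{equation}
For real $\theta$, let $\mu(\theta)$ be the largest modulus of a solution of $z+1/z=\theta$.
The function $\mu$ is even, equals $1$ on $[-2,2]$, and is strictly increasing on $[2,\infty)$.
Moreover $\mu(\lambda_0)=\tau_0$ and $\mu(\theta^2-2)=\mu(\theta)^2$.
We abbreviate $M(R_A)$ to $M(A)$; this is the product of $\mu(\theta)$ over the eigenvalues $\theta$ of $A$.
Call a Hermitian matrix $A$ \textbf{cyclotomic} if its eigenvalues lie in $[-2,2]$, that is, if $M(A)=1$, and a \textbf{counterexample} if $1<M(A)<\tau_0$.

\begin{theorem}[Cauchy interlacing; see \cite{Fis}]
Let a Hermitian matrix have eigenvalues $\theta_1\leqslant\dots\leqslant\theta_n$, and let a principal submatrix of order $n-1$ have eigenvalues $\theta'_1\leqslant\dots\leqslant\theta'_{n-1}$. Then $\theta_j\leqslant\theta'_j\leqslant\theta_{j+1}$ for $1\leqslant j<n$.
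\end{theorem}

In particular, $M(A')\leqslant M(A)$ for every principal submatrix $A'$ of $A$.

\begin{lemma}\label{lem:gauss}
If there is a counterexample over $\Z[i]$, then there is one over $\Z$.
\end{lemma}

\begin{proof}
Write the counterexample as $A=X+iY$ with $X$ and $Y$ real.
The integer symmetric matrix $\left(\begin{smallmatrix}X&-Y\\Y&X\end{smallmatrix}\right)$ has the eigenvalues of $A$, with doubled multiplicities.
Let $A'$ be a smallest non-cyclotomic principal submatrix of it.
By interlacing, $A'$ has at most one eigenvalue above $2$ and at most one below $-2$, and these lie between the least and greatest eigenvalues of $A$.
Hence $1<M(A')\leqslant M(A)$.
\end{proof}

Since $\Z\subset\Z[\omega]$, we need only consider the Eisenstein integers.
This ring has no element of norm $2$, so an element of norm at most $3$ is zero, a unit, or of norm $3$.

\subsection{Graphical interpretation}

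The \textbf{graph} of a Hermitian matrix $A$ has a vertex for each row.
Vertices $u$ and $w$ are \textbf{adjacent} if $A_{uw}\ne0$, and $A_{uw}$ is the \textbf{weight} of the edge $uw$.
The rational integer $A_{uu}$ is the \textbf{charge} of $u$.
We regard a nonzero charge as a loop.
Thus a charged vertex is one of its own neighbours, and a bipartite graph has no charges.
The \textbf{degree} of a vertex is its number of neighbours.
Subgraphs are induced, so they correspond to principal submatrices.

We write $\ip{y}{z}=z^*y$.
A vertex is represented by its standard basis vector, or by any unit multiple of that vector, and we use the same letter for the vertex and its representative.
Changing representatives, called \textbf{switching}, conjugates $A$ by a diagonal unitary matrix.
By switching we can give weight $1$ to all edges of any given tree.

\begin{figure}[htbp]
\centering
\begin{tikzpicture}[scale=1.1]
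	\node[ch] (a) at (0,0) {$-$};
	\node[ch] (b) at (1,0) {$+$};
	\node[zc] (c) at (2,0) {};
	\node[zc] (d) at (3,0) {};
	\node[ch] (e) at (4,0) {$-$};
	\draw (a)--(b)--(c)--(d)--(e);
	\node at (2,-0.9) {$F_1$};
	\node[ch] (f) at (6,0.5) {$-$};
	\node[zc] (g) at (6,-0.5) {};
	\node[zc] (h) at (7,0) {};
	\node[zc] (j) at (8,0) {};
	\node[zc] (k) at (9,0) {};
	\draw (h)--(f)--(g)--(h)--(j)--(k);
	\node at (7.5,-0.9) {$F_2$};
\end{tikzpicture}
\caption{Two graphs of Mahler measure $\tau_0$. All edges have weight $1$.}
\label{fig:extremal}
\end{figure}

Let $F_1$ be the path with charges $-1,1,0,0,-1$.
Let $F_2$ be the triangle with charges $-1,0,0$, with a path of two further uncharged vertices attached at an uncharged corner.
In both, all edges have weight $1$; see Figure~\ref{fig:extremal}.
Each has characteristic polynomial
\[
	x^5+x^4-5x^3-5x^2+4x+3
\]
and associated reciprocal polynomial $L$.
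So each has $\lambda_0$ as its greatest eigenvalue, and Theorem~\ref{thm:main} is sharp.
Note that raising a charge cannot lower the greatest eigenvalue of a graph.

\section{Minimal counterexamples over the Eisenstein integers}\label{sec:min}

For the rest of the paper, suppose that $A$ is a counterexample over $\Z[\omega]$ of least order $n$, and let $G$ be its graph.
Every proper subgraph of $G$ is then cyclotomic, and so $G$ is connected.
Replacing $A$ by $-A$ if necessary, we may assume that its spectral radius $\lambda$ is an eigenvalue. We have
\[
	2<\lambda<\lambda_0.
\]
Fix an eigenvector $x$ for $\lambda$, scaled so that $\abs{x_u}\leqslant1$ for all $u$ and $x_v=1$ for some vertex $v$.
Put $h(y)=\ip{y}{x}$. Then
\[
	h(Ay)=\lambda h(y),\qquad h(v)=1,\qquad \abs{h(u)}\leqslant1\ \text{ for every vertex } u.
\]

\subsection{Bounding the degrees}

\begin{lemma}\label{lem:basic}
No coordinate of $x$ is zero, the other $n-1$ eigenvalues of $A$ are less than $2$, and $G$ is not bipartite.
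\end{lemma}

\begin{proof}
By minimality, a vector with a zero coordinate has Rayleigh quotient at most $2$.
This gives the first assertion.
If $y\perp x$ were an eigenvector with eigenvalue at least $2$, and $y_u\neq0$, then $x-(x_u/y_u)y$ would vanish at $u$ and have Rayleigh quotient greater than $2$.
This gives the second.

Suppose that $A=\left(\begin{smallmatrix}0&X\\X^*&0\end{smallmatrix}\right)$.
A nonzero singular value $\sigma$ of $X$ gives eigenvalues $\pm\sigma$ of $A$ and an eigenvalue $\sigma^2-2$ of $XX^*-2I$.
The remaining eigenvalues of these matrices are $0$ and $-2$ respectively.
Since $\mu(\sigma^2-2)=\mu(\sigma)^2$, the matrix $XX^*-2I$ is a smaller counterexample, which is impossible.
\end{proof}

\begin{lemma}\label{lem:short}
If $y\in\Z[\omega]^n$ satisfies $\norm{y}^2\leqslant3$ and $h(y)\ne0$, then $\norm{Ay}^2<4\norm{y}^2$.
\end{lemma}

\begin{proof}
Suppose not.
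Put $z=(A^2-4I)y$ and $\varepsilon=\lambda^2-4$, so that $0<\varepsilon<0.107$.
The integer $\ip{z}{y}=\norm{Ay}^2-4\norm{y}^2$ lies in $[0,3\varepsilon]$ and is therefore $0$.
Since $h(Az)=\lambda\varepsilon h(y)\ne0$, the integers $N=\norm{z}^2$ and $\norm{Az}^2$ are positive.
The matrix $B=\lambda^2I-A^2$ is positive semidefinite and $By=\varepsilon y-z$, so
\[
	\ip{By}{z}=-N,\qquad \ip{By}{y}\leqslant3\varepsilon,\qquad \ip{Bz}{z}\leqslant\lambda^2N-1\leqslant(\lambda^2-1)N^2.
\]
The last inequality is $(N-1)((\lambda^2-1)N-1)\geqslant0$.
The Cauchy--Schwarz inequality for $B$ now gives
\[
	1\leqslant3\varepsilon(\lambda^2-1)<0.321\cdot3.107<1,
\]
a contradiction.
\end{proof}

\begin{corollary}\label{cor:deg}
Every vertex $u$ satisfies $\norm{Au}^2\leqslant3$ and $\norm{(A^2-2I)u}^2\leqslant3$.
Every nonzero entry of $A$ is a unit, so $u$ has degree $\norm{Au}^2$.
\end{corollary}

\begin{proof}
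Apply Lemma~\ref{lem:short} to $u$ and then to $Au$, noting that
\[
	\norm{(A^2-2I)u}^2=\norm{A^2u}^2-4\norm{Au}^2+4.
\]
An edge whose weight has norm $3$ would form a whole component of $G$, with both ends uncharged. This would give $\lambda=\sqrt3$.
\end{proof}

\subsection{The neighbourhood of $v$}

Let $V_j$ be the set of vertices at distance $j$ from $v$.

\begin{lemma}\label{lem:v}
We have
\begin{equation}\label{eq:v}
	Av=a+b+c,\qquad A(a+b+c)=3v+r+s,
\end{equation}
where $a,b,c$ represent three distinct vertices, as do $v,r,s$. (The two triples may overlap.) Moreover:
\begin{enumerate}
	\item[(i)] $\re h$ is positive at each of $a,b,c,r,s$;
	\item[(ii)] $r$ and $s$ have degree at most $2$, and each is adjacent to at least one of $a,b,c$;
	\item[(iii)] a vertex other than $v,r,s$ cannot be adjacent to exactly one of $a,b,c$;
	\item[(iv)] no representative $u$ of a vertex satisfies $Au=v+r+s$;
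	\item[(v)] $n\geqslant5$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $y$ be $Av$ or $(A^2-2I)v$.
Then $\norm{y}^2\leqslant3$, and $h(y)$ is $\lambda$ or $\lambda^2-2$, both of which exceed $2$.
So the moduli of the coordinates of $y$ sum to more than $2$, and $y$ is a sum of representatives of three distinct vertices.
Any two of them contribute at most $2$ to $\re h(y)$, so the third contributes a positive amount.
In particular $v$ has degree $3$, and the $v$-coordinate of $(A^2-2I)v$ is $1$.
This proves \eqref{eq:v} and (i).

By (i), Lemma~\ref{lem:short} applies to $v+r$. It gives
\[
	8>\norm{A(v+r)}^2=3+2\re\ip{A^2v}{r}+\norm{Ar}^2=5+\norm{Ar}^2,
\]
and likewise for $s$.
The rest of (ii), and (iii), follow by comparing coordinates in \eqref{eq:v}.
For (iv), observe that $\abs{h(Au)}\leqslant\lambda<\lambda^2-2=h(v+r+s)$.

Finally, suppose that $n\leqslant4$, and pad $A$ with zeros to order $4$.
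Let $\theta_1,\theta_2,\theta_3<2$ be its eigenvalues other than $\lambda$.
By (ii), $\tr A^2\leqslant10$.
Hence $\sum\theta_j^2<6$ and $\tr A>2-\sqrt{18}>-3$, so that $\tr A\geqslant-2$ and $\sum(2-\theta_j)\leqslant8+\lambda$.
As $\det(2I-A)$ is a nonzero integer, the inequality of arithmetic and geometric means gives
\[
	1\leqslant(\lambda-2)\prod_{j=1}^3(2-\theta_j)\leqslant(\lambda-2)\Bigl(\frac{8+\lambda}{3}\Bigr)^3<0.0265\cdot37.4<1.
\]
This contradiction proves (v).
\end{proof}

From now on, (i)--(v) refer to Lemma~\ref{lem:v}.

\begin{proposition}\label{pro:uncharged}
The vertex $v$ is uncharged.
\end{proposition}

\begin{proof}
Otherwise we may take $c=\pm v$, and (i) gives $c=v$. Then $V_1=\{a,b\}$ and
\begin{equation}\label{eq:ab}
	A(a+b)=2v-a-b+r+s.
\end{equation}
By Lemma~\ref{lem:short} this vector has squared length less than $8$, so at least one of $r,s$ lies in $V_1$.

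Suppose that both do.
Then $a$ and $b$ have degree at most $2$, and by (v) and (iii) they have a common neighbour in $V_2$.
So they are uncharged and non-adjacent, and \eqref{eq:ab} forces $r+s=a+b$.
Thus $Av=v+r+s$, contrary to (iv).

We may therefore assume that $s\in V_2$ and that $r=\zeta b$ for a unit $\zeta$.
The number $\ip{A(a+b)}{a+b}=\zeta-2$ is real, so $\zeta=1$ by (i), and
\[
	A(a+b)=2v-a+s.
\]
The $b$-coordinate shows that $b$ is adjacent to both or neither of $a$ and $b$.
By (ii) it is adjacent to neither, and the $a$-coordinate then shows that $a$ has charge $-1$.
Each of $a$ and $b$ now has at most one neighbour in $V_2$, so $V_2=\{s\}$ by (iii).
By (v) and (ii), $s$ has exactly two neighbours: one of $a,b$, and a vertex $t\in V_3$.
Switch $t$ so that the edge $st$ has weight $1$.

If $s$ is adjacent to $a$, then $Aa=v-a+s$ and $As=a+t$.
Hence $(A^2-2I)a=a+b-s+t$, contrary to Corollary~\ref{cor:deg}.
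If $s$ is adjacent to $b$, then $a,v,b,s,t$ induce $F_1$, possibly with the charge of $t$ raised.
This contradicts $\lambda<\lambda_0$.
\end{proof}

Thus $V_1=\{a,b,c\}$. Call a vertex of $V_1$ \textbf{inner} if it has a neighbour in $V_1$, possibly itself.

\begin{proposition}\label{pro:inner}
There is at most one inner vertex, and it has no neighbour in $V_2$.
\end{proposition}

\begin{proof}
By (ii) and (iii), an inner vertex either has degree at most $2$ or has two neighbours in $V_1$.
Being also adjacent to $v$, it has no neighbour in $V_2$.
Since $V_2$ is nonempty by (v), not all of $a,b,c$ are inner.

Suppose that $a$ and $b$ are inner and $c$ is not.
Then $V_2\subseteq\{r,s\}$ by (iii), and equality would give $Ac=v+r+s$, contrary to (iv).
So we may assume that $V_2=\{s\}$, whence $Ac=v+s$ and $A(a+b)=2v+r$.
Now $r$ is inner, say $r=\zeta b$.
By (iii), $a$ is adjacent to itself and to $b$; by (ii), the neighbours of $b$ are just $v$ and $a$. Therefore
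\[
	Aa=v+\zeta b-\bar\zeta a,\qquad Ab=v+\bar\zeta a.
\]
Charges are real, so $\zeta=1$ by (i).
Thus $a,b,v,c,s$ induce $F_2$, except possibly for the charge of $s$.
Since $\lambda<\lambda_0$, that charge must be $-1$, and then $As=c-s$ by (ii).
But now $3a+4b+5v+3c+s$ is an eigenvector of $A$ with eigenvalue $2$, contrary to Lemma~\ref{lem:basic}.
\end{proof}

\section{The double cover and the end of the proof}\label{sec:cover}

Let $\widehat G$ be the graph of $\widehat A=\left(\begin{smallmatrix}0&A\\A&0\end{smallmatrix}\right)$.
It has two copies $u^+$ and $u^-$ of each vertex $u$ of $G$, and $u^\pm w^\mp$ has weight $A_{uw}$.
It is bipartite, its greatest eigenvalue is $\lambda$, and exchanging the signs is an automorphism.
Since $G$ is connected and not bipartite, there is a closed walk of odd length through $v$.
The least such length $\ell$ is the distance from $v^+$ to $v^-$.
By Proposition~\ref{pro:uncharged} we have $\ell\geqslant3$, with equality exactly when there is an inner vertex.

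\subsection{Hooks}

Let $P$ be an induced path in $\widehat G$ with endvertex $u$.
A \textbf{hook} on $P$ at $u$ is a triple $(p,q;w)$ of distinct vertices outside $P$ such that
\begin{itemize}
	\item the edges between $P$ and $\{p,q,w\}$ are exactly $up$ and $uq$, and
	\item $\widehat A_{up}\widehat A_{pw}+\widehat A_{uq}\widehat A_{qw}\ne0$.
\end{itemize}
We call $w$ the \textbf{tip}.
The second condition is automatic if $w$ is adjacent to exactly one of $p$ and $q$.
In that case a hook on a path of seven vertices gives the tree $E_{10}$, which is well known to have Mahler measure $\tau_0$ (it is $T_{1,2,6}$ in \cite{MS}).

\begin{lemma}\label{lem:find}
There are a shortest path $d_0d_1\dots d_\ell$ from $v^+$ to $v^-$ and a subpath $P=d_j\dots d_{\ell-k}$, with at least one edge, that has a hook at each end.
The hooks are disjoint and lie within distance $2$ of $v^+$ and $v^-$ respectively.
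No edge joins them, except that their tips may be adjacent when $\ell\leqslant5$.
\end{lemma}

\begin{proof}
Suppose first that $\ell=3$, and let $c$ be the inner vertex.
By Proposition~\ref{pro:inner} its neighbours are $v$ and itself.
One of $r,s$, say $s$, is a vertex other than $c$, so it is not inner and lies in $V_2$.
Then $\ip{A(a+b)}{s}=1$ by \eqref{eq:v}.
Take $P=v^+c^-c^+v^-$, with the hooks $(a^-,b^-;s^+)$ and $(a^+,b^+;s^-)$.

Now let $\ell\geqslant5$, so that there is no inner vertex and $r,s\in V_2$.
The vertices at distances $0$, $1$ and $2$ from $v^+$ are copies of $v$, $V_1$ and $V_2$, and we omit their signs.
By (ii), (iii) and Corollary~\ref{cor:deg}, a vertex at distance $2$ from $v^+$ has at most one neighbour at distance $3$ from $v^+$. The same holds for $v^-$.

Choose the shortest path so that
\begin{equation}\label{eq:route}
	\text{if $d_3$ is adjacent to $r$ or $s$, then $d_2\in\{r,s\}$,}
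\end{equation}
and so that the corresponding condition holds at the other end.
For $\ell\geqslant7$ this is done by choosing $d_1,d_2$ and $d_{\ell-2},d_{\ell-1}$ afresh if necessary.
For $\ell=5$ it is automatic: $d_3$ is at distance $2$ from $v^-$, so $d_2$ is its only neighbour at distance $2$ from $v^+$.
We find the hook near $v^+$; the other is found in the same way.

\smallskip\noindent\emph{Case 1: $d_2\notin\{r,s\}$.}
Then $d_2$ has exactly two neighbours in $V_1$, say $a$ and $b$, and $\ip{Aa}{d_2}=-\ip{Ab}{d_2}$ by \eqref{eq:v}.
Since $Ac\ne v+r+s$, one of $r,s$, say $r$, is adjacent to $a$ or $b$.
If $\ip{Aa}{r}=\ip{Ab}{r}$, then $a$ and $b$ are the two neighbours of $r$, and \eqref{eq:v} gives $2\ip{Aa}{r}=1$, which is impossible.
By \eqref{eq:route}, $r$ is not adjacent to $d_3$.
So we take $j=2$ and the hook $(a,b;r)$.

\smallskip\noindent\emph{Case 2: $d_2\in\{r,s\}$.}
Say $d_2=s$ and $d_1=c$. By (ii), the only neighbours of $s$ are $c$ and $d_3$.
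\begin{itemize}
	\item Suppose that $r$ is adjacent to neither $c$ nor $d_3$. Then $\ip{A(a+b)}{r}=1$. Take $j=0$ and the hook $(a,b;r)$.
	\item Suppose that $r$ is adjacent to $c$. Since $Ac\neq v+r+s$, it has a second neighbour in $V_1$, say $b$, and by (ii) it has no others. Take $j=1$ and the hook $(v,r;a)$.
	\item Suppose that $r$ is adjacent to $d_3$ but not to $c$. Take $j=3$ and the hook $(r,s;c)$.
\end{itemize}

If $\ell\geqslant7$, then $j+k\leqslant6<\ell$, and the two hooks are at distance at least $3$ from each other.
If $\ell=5$, then $d_3$ cannot be adjacent to both $r$ and $s$, so $j\leqslant2$ and likewise $k\leqslant2$.
The hooks are again disjoint, and an edge between them would join a vertex at distance $2$ from $v^+$ to one at distance $3$.
In each of the three constructions with $j\leqslant2$, only the tip can have a neighbour at distance $3$ from $v^+$.
By symmetry, such an edge joins the two tips.
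\end{proof}

\subsection{Test vectors}

For $\theta,t>0$, define
\[
	Q_\theta(y)=\ip{\widehat Ay}{y}-\theta\norm{y}^2,\qquad g(\theta,t)=\frac{2+2t+t^2}{\theta}-\theta t^2.
\]

\begin{lemma}\label{lem:gain}
Let $(p,q;w)$ be a hook on $P$ at $u$, and let $y$ be supported on $P$ with $\ip{y}{u}=1$.
For all $\theta,t>0$ there is a vector $z$ supported on the hook, with $\abs{z_w}=t$, such that
\[
	Q_\theta(y+z)\geqslant Q_\theta(y)+g(\theta,t).
\]
\end{lemma}

\begin{proof}
Switch $p$ and $q$ so that $up$ and $uq$ have weight $1$, and put $\alpha=\ip{\widehat Aw}{p}$ and $\beta=\ip{\widehat Aw}{q}$.
Then $\alpha+\beta$ is a nonzero Eisenstein integer, so $\abs{\alpha+\beta}\geqslant1$ and $\abs\alpha^2+\abs\beta^2\geqslant1$.
Choose a complex number $\eta$ of modulus $t$ with $(\alpha+\beta)\eta>0$, and let
\[
	z=\frac{1+\alpha\eta}{\theta}\,p+\frac{1+\beta\eta}{\theta}\,q+\eta w.
\]
Since $\widehat G$ is bipartite, it has no charges and $p$ is not adjacent to $q$. Hence
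\[
	Q_\theta(y+z)-Q_\theta(y)=\frac{\abs{1+\alpha\eta}^2+\abs{1+\beta\eta}^2}{\theta}-\theta t^2\geqslant g(\theta,t).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:gauss}, it suffices to show that the matrix $A$ of Section~\ref{sec:min} cannot exist.
Take $P$ and its hooks from Lemma~\ref{lem:find}, and switch so that the $m=\ell-j-k$ edges of $P$ have weight $1$.

\smallskip\noindent\emph{Case 1: $m\leqslant13$.}
Let $y$ be the vector supported on $P$ with successive coordinates
\[
	y_\nu=\frac{\tau_0^{\nu}+\tau_0^{m-\nu}}{1+\tau_0^m}\qquad(0\leqslant\nu\leqslant m).
\]
Then $y_0=y_m=1$, and $y_{\nu-1}+y_{\nu+1}=\lambda_0y_\nu$ for $0<\nu<m$. Only the endvertices contribute to $Q_{\lambda_0}(y)$, and
\[
	\tfrac12Q_{\lambda_0}(y)=y_1-\lambda_0=\frac{\tau_0-\tau_0^{-1}}{1+\tau_0^m}-\tau_0.
\]
Let $y'$ be the sum of $y$ and the vectors that Lemma~\ref{lem:gain} gives for the two hooks, with $\theta=\lambda_0$.
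If the tips are not adjacent, we use $t=1/3$. By \eqref{eq:num} we have $g(\lambda_0,1/3)>1.145$ and
\[
	\tfrac12Q_{\lambda_0}(y')>\frac{0.326}{10}-1.1763+1.145>0.
\]
If the tips are adjacent, then $m\leqslant5$, and the edge between them contributes at least $-2t^2$ to $Q_{\lambda_0}(y')$.
Here we use $t=1/5$. We have $g(\lambda_0,1/5)>1.12$ and
\[
	\tfrac12Q_{\lambda_0}(y')>\frac{0.326}{3.26}-1.1763+1.12-0.04>0.
\]
Either way $\widehat A$ has an eigenvalue greater than $\lambda_0$, contradicting $\lambda<\lambda_0$.

\smallskip\noindent\emph{Case 2: $m\geqslant14$.}
By symmetry we may assume that $j\leqslant k$.
Let $S$ consist of $d_j,\dots,d_{j+6}$ and the hook at $d_j$.
The vector $y$ with coordinates $1,\frac67,\dots,\frac17$ on $d_j,\dots,d_{j+6}$ has $Q_2(y)=-8/7$, whereas $g(2,1/3)=7/6$.
By Lemma~\ref{lem:gain}, the subgraph of $\widehat G$ on $S$ is not cyclotomic.

The set $S$ lies within distance $j+6$ of $v^+$, and its image under the exchange of signs lies within distance $j+6$ of $v^-$.
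Since $2(j+6)+1<j+k+m=\ell$, these two sets are disjoint and no edge joins them.
Forgetting signs therefore identifies the subgraph on $S$ with an induced subgraph of $G$.
That subgraph is bipartite, so it is proper by Lemma~\ref{lem:basic}.
But every proper subgraph of $G$ is cyclotomic, and this contradiction completes the proof.
\end{proof}

\end{document}
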